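\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\X{\mathbb{X}}
\def\A{\mathbb{A}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\F{\mathbb{F}}
\def\LL{\mathbb{L}}
\def\O{\mathcal{O}}
\def\PP{\mathcal{P}}
\def\UU{\mathfrak{U}}
\def\U{\mathbf{U}}
\def\bb{\mathbf{b}}
\def\one{\mathbf{1}}
\def\ua{{\underline{\alpha}}}
\def\ub{{\underline{\beta}}}
\def\ue{{\underline{\eta}}}
\def\qlb{\overline{\mathbb{Q}}_l}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
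\numberwithin{equation}{section}

\title{Canonical bases for weighted projective curves of arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section*{Introduction}

Lusztig's canonical basis of a quantum Kac--Moody algebra consists of the simple summands of the direct images of constant sheaves on varieties of flags of quiver representations \cite{Lu}. In \cite{S2}, Schiffmann applied this construction to $G$-equivariant coherent sheaves on a curve $X$ with $X/G\simeq\mathbb{P}^1$, that is, to a weighted projective line. He obtained an algebra $\widehat{\UU}_\A$ over $\A=\Z[v,v^{-1}]$ with a basis of simple perverse sheaves. When $X$ has genus at most one, he proved that $\widehat{\UU}_\A$ is topologically generated by its torsion part and the sheaves attached to the bundles $\O(n)^{\oplus l}$. He deduced that over $\C(v)$ it is a completion of the positive part $\U_v(\mathcal{L}\mathfrak{n})$ of a quantum loop algebra. The hypothesis on $X$ means that the associated star-shaped diagram is of finite or affine type. He conjectured that both results hold without it \cite[\S5.4, \S12.2]{S2}.

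We prove both conjectures (Theorems~\ref{T:gen} and~\ref{T:loop}). The starting point is a classification of the simple perverse sheaves, valid for a curve of any genus with any weights, over any algebraically closed field (Theorem~\ref{T:main}). They are indexed by the sequences $(\alpha_1,\alpha_2,\ldots)$ of classes of sheaves such that every $\alpha_m\otimes\omega-\alpha_{m+1}$ is again the class of a sheaf. The sheaf indexed by such a sequence is the leading term of the corresponding product of constant sheaves. We also show that over a finite field the Frobenius traces of these sheaves form a topological basis of the spherical Hall algebra (Theorem~\ref{T:hall}).

The closest earlier work concerns curves without weights, where the complexes in question are Laumon's Eisenstein sheaves \cite{La}. Elliptic curves are treated in \cite{S4} and \cite{He}. Yuan \cite[Theorem~A]{Y} recently proved the statement on Frobenius traces in every genus, using the geometric Langlands correspondence, so the unweighted case of Theorem~\ref{T:hall} is due to him. His parametrization of the simple sheaves by the components of the global nilpotent cone \cite[Theorem~B]{Y} is conditional on a conjecture. Our classification is unconditional, allows weights, and gives generators over $\Z[v,v^{-1}]$. Without weights, its index set is Bozec's set of Jordan types \cite{Bo}; see Corollary~\ref{C:ss}.

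The proof uses no classification of vector bundles. Its main step is a triangular factorization in the convolution algebra of pairs of flags of subsheaves, modelled on that of Beilinson, Lusztig and MacPherson for flags of vector spaces \cite{BLM}. This shows that a product of constant sheaves has at most one summand which is absent from all higher products. An Euler class computation and a Whittaker integral then decide whether this summand exists. The identification with the loop algebra relies in addition on theorems of Dou, Jiang and Xiao \cite{DJX} and of Negu\c{t} \cite{N}.

Sections~1 and~2 contain the definitions and the two main theorems. Section~3 gives the three steps just described, and the theorems are proved in Sections~4 and~5. Section~6 deals with Hall algebras and Section~7 with loop algebras.

\section{Coherent sheaves and flags}

\paragraph{\textbf{1.1. Weighted curves.}}
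Let $C$ be a smooth connected projective curve over an algebraically closed field $k$. Fix distinct points $\lambda_1,\ldots,\lambda_N$ and integers $p_i\geq2$, and let $\pi:\X\to C$ be the corresponding root stack. A \emph{sheaf} is a coherent sheaf on $\X$, or equivalently a parabolic coherent sheaf on $C$. The setting of \cite{S2} is the case $C=\mathbb{P}^1$. For the standard facts below see \cite{GL}, \cite[\S2]{S2} and \cite{Lin}.

The category of sheaves is hereditary and has Serre duality $\Ext^1(A,B)^*=\Hom(B,A\omega)$, where $A\omega=A\otimes\omega_\X$. Every sheaf is the sum of a torsion sheaf and a vector bundle, and every vector bundle is filtered by line bundles. There is one simple sheaf at each point other than the $\lambda_i$, and there are $p_i$ simple sheaves $S_{ij}$, $j\in\Z/p_i$, at $\lambda_i$.

The numerical Grothendieck group $K$ is generated by $[\O]$, the class $\delta$ of an ordinary point and the $[S_{ij}]$, with relations $\sum_j[S_{ij}]=\delta$. It carries the Euler form $\langle\,,\rangle$, the rank, and the degree given by $\deg\O=0$, $\deg\delta=1$, $\deg S_{ij}=1/p_i$. The set $K^+$ of classes of sheaves consists of the classes of positive rank and the \emph{torsion classes}, which are the $\N$-combinations of $\delta$ and the $[S_{ij}]$. We write $\alpha\leq\beta$ if $\beta-\alpha\in K^+$.

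\medskip
\paragraph{\textbf{1.2. Moduli stacks.}}
The stack $\Coh_\alpha$ of sheaves of class $\alpha$ is smooth of dimension $-\langle\alpha,\alpha\rangle$. It is connected. Indeed, extensions deform to direct sums, so any two sheaves can be deformed to the sum of the same $L^{\oplus r}$, with $L$ a very negative line bundle, and of simple sheaves. Moreover an ordinary point deforms to $\bigoplus_jS_{ij}$. We write $\Bun_\alpha\subset\Coh_\alpha$ for the open, possibly empty, substack of vector bundles.

An open substack is called \emph{bounded} if it is of finite type. The sheaves all of whose quotients have slope at least $e$ form a bounded open substack $U_e$, and the $U_e$ exhaust $\Coh_\alpha$.

Given a bounded $U$, choose a vector bundle $\mathcal{E}$ which surjects onto every $F\in U$ and satisfies $\Ext^1(\mathcal{E},F)=0$. The quotients of $\mathcal{E}$ lying in $U$ form an open subset $Q$ of a projective Quot scheme. We call $Q$ a \emph{chart} of $U$. It surjects onto $U$ and is open in the vector bundle with fibres $\Hom(\mathcal{E},F)$. Replacing $\mathcal{E}$ by $\mathcal{E}^{\oplus n}$ makes the codimension of its complement at least $n$.

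A \emph{vector bundle stack} is a morphism which is locally a quotient $[V_1/V_0]$ of vector bundles. Pull-back along it is an isomorphism in cohomology, and the direct image with compact supports of the constant sheaf is a shifted constant sheaf. The same holds for torsors under vector bundle stacks.

\medskip
\paragraph{\textbf{1.3. Flags.}}
A \emph{type} of weight $\alpha$ is a sequence $\ua=(\alpha_1,\alpha_2,\ldots)$ in $K^+$, almost all zero, with sum $\alpha$. Put $s_m(\ua)=\alpha_1+\cdots+\alpha_m$. Types of the same weight are ordered by
$$\ua\leq\ub\iff s_m(\ua)\leq s_m(\ub)\ \text{ for all } m .$$
We call $\ua$ \emph{dominant} if $\alpha_{m+1}\leq\alpha_m\omega$ for all $m$.

Let $\Fl_\ua$ be the stack of flags $0=F_0\subset F_1\subset\cdots\subset F$ with $[F_m/F_{m-1}]=\alpha_m$. The map $p_\ua:\Fl_\ua\to\Coh_\alpha$ is projective, and $\gr:\Fl_\ua\to\prod\Coh_{\alpha_m}$ is an iterated vector bundle stack. So $\Fl_\ua$ is smooth and irreducible. Subsheaves of sheaves in a bounded $U$ have bounded rank, and degree bounded above. Hence
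\begin{equation}\label{E:acc}
\text{types of flags over $U$ form no infinite strictly increasing sequence.}
\end{equation}

Two flags $F_\bullet,F'_\bullet$ in one sheaf generate a distributive lattice, with subquotients
$$\gr_{ij}=(F_i\cap F'_j)/(F_{i-1}\cap F'_j+F_i\cap F'_{j-1}).$$
Their \emph{relative position} is the matrix $A=(\alpha_{ij})$, $\alpha_{ij}=[\gr_{ij}]$. It carries the same information as the classes $d_{ij}(A)=[F_i+F'_j]$. Write $A'\leq A$ if $d_{ij}(A')\leq d_{ij}(A)$ for all $i,j$. Relative positions can only decrease under specialization. Let $\mathcal{Z}_A$ be the locally closed stack of pairs of flags for which all $F/(F_i+F'_j)$ are flat, of the classes prescribed by $A$.

\begin{lem}\label{L:strata}
The stack $\mathcal{Z}_A$ is an iterated vector bundle stack over the product of the flag stacks whose types are the rows of $A$, hence also over $\prod\Coh_{\alpha_{ij}}$. It is smooth and irreducible, of dimension $-\sum_{i\geq i',\,j\geq j'}\langle\alpha_{ij},\alpha_{i'j'}\rangle$.
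\end{lem}

\begin{proof}
The flag $F'_\bullet$ filters each $F_i/F_{i-1}$, and $(F,F'_\bullet)$ is an iterated extension of these filtered sheaves. For filtered sheaves $B,B'$, the extensions $0\to B'\to E\to B\to0$ which are exact at each step of the filtration are classified by a complex $\RHom_{fil}(B,B')$. This is an iterated extension of the complexes $\RHom(\gr_jB,\gr_{j'}B')$ with $j\geq j'$. In families it is therefore perfect of amplitude $[0,1]$, and defines a vector bundle stack of the required rank.
\end{proof}

\section{The algebra $\UU_\A$}

\paragraph{\textbf{2.1. A class of simple perverse sheaves.}}
We use $\qlb$-complexes, with $l$ invertible in $k$. A complex on $\Coh_\alpha$ is handled through its restrictions to bounded open substacks, which play the role of the Quot schemes of \cite[\S3]{S2}. Let $\one_\alpha=\qlb[\dim\Coh_\alpha]$. For complexes $P$ on $\Coh_\beta$ and $P'$ on $\Coh_\gamma$, the induction product is defined through $\Fl_{(\gamma,\beta)}$ by
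$$P*P'=p_{(\gamma,\beta)*}\gr^*(P'\boxtimes P)[-\langle\beta,\gamma\rangle].$$
It is associative, and
$$\LL_\ua:=\one_{\alpha_n}*\cdots*\one_{\alpha_1}=p_{\ua*}\qlb[\dim\Fl_\ua]$$
is self-dual and semisimple \cite{BBD}. A simple perverse sheaf \emph{occurs} in a semisimple complex if one of its shifts is a direct summand. Let $\PP=\bigsqcup_\alpha\PP^\alpha$ be the set of simple perverse sheaves which occur in some $\LL_\ua$.

In \cite[\S5.2]{S2} the $\alpha_m$ are required to be classes of simple sheaves or of line bundles. This gives the same set $\PP$. Indeed, the geometric generic point of $\Coh_\alpha$ has a flag of such a type $\ua$, so $p_\ua$ is surjective and $\one_\alpha$ occurs in $\LL_\ua$.

\medskip
\paragraph{\textbf{2.2. The main theorems.}}
Let $\UU_\A$ be the free $\A$-module with basis $\{\bb_P\}_{P\in\PP}$, where $v$ stands for the shift $[1]$. Put $\bb_\alpha=\bb_{\one_\alpha}$. The completion $\widehat{\UU}_\A$ consists, in each weight, of the sums in which finitely many terms are nonzero on any given bounded open substack. Its topology is defined by restriction to these substacks, and induction makes it a topological algebra. Let $\UU_\A^{tor}$ be its part of rank zero, and put $\widehat{\UU}=\widehat{\UU}_\A\otimes\C(v)$.

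\begin{theo}\label{T:main}
There is a unique bijection $\ua\mapsto P_\ua$ from the set of dominant types of weight $\alpha$ to $\PP^\alpha$ such that $\ua$ is the greatest type $\ub$ for which $P_\ua$ occurs in $\LL_\ub$. Each $P_\ua$ is Verdier self-dual, and for $\ua=(\alpha_1,\ldots,\alpha_n)$ dominant
$$\bb_{\alpha_n}\cdots\bb_{\alpha_1}\in\bb_{P_\ua}+\sum_{\ub>\ua}\N[v,v^{-1}]\,\bb_{P_\ub}.$$
\end{theo}

\begin{theo}\label{T:gen}
\textup{i)} The algebra $\widehat{\UU}_\A$ is topologically generated by $\UU_\A^{tor}$ and the elements $\bb_{r[\O]+n\delta}$, $r\geq1$, $n\in\Z$.

\textup{ii)} If $C=\mathbb{P}^1$ then, for arbitrary weights, $\widehat{\UU}_\A$ is topologically generated by $\UU_\A^{tor}$ and the elements $\bb_{r[\O(n)]}$, $r\geq1$, $n\in\Z$.

\textup{iii)} The algebra $\widehat{\UU}$ is topologically generated by $\UU_\A^{tor}$ and the elements $\bb_{[\O]+n\delta}$, $n\in\Z$.
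\end{theo}

For $C=\mathbb{P}^1$ the sheaf $\O(n)^{\oplus r}$ is an open point, whose intersection complex is $\one_{r[\O(n)]}$. Thus ii) is \cite[Theorem~5.1\,ii)]{S2} without the hypothesis on the genus.

\section{Some Lemmas}

Call a simple summand of $\LL_\ua$ \emph{new} if it occurs in no $\LL_\ub$ with $\ub>\ua$.

\medskip
\paragraph{\textbf{3.1. Tautological classes.}}
In this paragraph $k=\overline{\F}_q$. Let $Z$ be a stack of finite type with affine stabilizers. The Borel--Moore homology $H_m^{BM}(Z)$ has weights $\geq-m$, and we call its part of weight $-m$ \emph{pure}. If $Z$ is smooth, the pure classes correspond to the classes of weight $m$ in $H^m(Z)$. For $Z'\subset Z$ closed, the localization sequence gives an exact sequence
\begin{equation}\label{E:loc}
H^{BM}_{pure}(Z')\to H^{BM}_{pure}(Z)\to H^{BM}_{pure}(Z\setminus Z')\to0 .
\end{equation}

Let $\mathcal{F}$ be a flat family of sheaves over a smooth stack $S$. For a flat family $\mathcal{G}$ over a smooth projective variety $T$, consider $\mathrm{ch}\,\RHom(\mathcal{G},\mathcal{F})\in H^*(T)\otimes H^*(S)$. Its K\"unneth components in $H^*(S)$, for all $(T,\mathcal{G})$, are the \emph{tautological classes} of $\mathcal{F}$. They are pure, compatible with pull-back, and additive in exact sequences of families $\mathcal{F}$. The next proof is the diagonal argument of \cite{ES} and \cite{Be}.

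\begin{lem}\label{L:taut}
The pure cohomology ring of a bounded open $U\subset\Coh_\alpha$ is generated by the tautological classes of the universal sheaf.
\end{lem}

\begin{proof}
In any fixed range of degrees we may replace $U$ by a chart $Q$. Let $\rho:T\to\overline{Q}$ be an alteration of its closure in the Quot scheme, with $T$ smooth and projective. Put $T^\circ=\rho^{-1}(Q)$, and let $\mathcal{K}\subset\mathcal{E}$ be the universal kernel over $T$.

For $(t,y)\in T\times Q$, the space $\Ext^1(\mathcal{K}_t,\mathcal{F}_y)$ is a quotient of $\Ext^1(\mathcal{E},\mathcal{F}_y)=0$. So $\RHom(\mathcal{K},\mathcal{F})$ is a vector bundle of rank $\dim Q$. Its section $\mathcal{K}_t\to\mathcal{E}\to\mathcal{F}_y$ vanishes exactly on the graph of $\rho|_{T^\circ}$. Hence its top Chern class is a nonzero multiple of the class of this graph. It follows that $\rho_*(c|_{T^\circ})$ is a polynomial in tautological classes for every $c\in H^*(T)$. If $u\in H^*(Q)$ is pure, then $\rho^*u$ extends to $T$ by \eqref{E:loc}, and $\rho_*\rho^*u=\deg(\rho)\,u$.
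\end{proof}

\paragraph{\textbf{3.2. Uniqueness of the new summand.}}
The field $k$ is again arbitrary.

\begin{lem}\label{L:one}
For every type $\ua$, the complex $\LL_\ua$ has at most one new summand, counted with multiplicity.
\end{lem}

\begin{proof}
It suffices to work over a bounded $U$. We may pull back to a chart $Q$, since $Q\to U$ is smooth and surjective with connected fibres. Let $M_\ub$ and $Z_A$ be the pull-backs of $\Fl_\ub$ and $\mathcal{Z}_A$ to $Q$; they are smooth varieties. We have
$$\Ext^*(\LL_\ub,\LL_\ua)=H_*^{BM}(M_\ua\times_QM_\ub),$$
and composition is convolution \cite[\S8.6]{CG}.

Only finitely many types $\ub>\ua$ will be used, one for each nondiagonal stratum of $Z=M_\ua\times_QM_\ua$. The multiplicities of the simple summands of these complexes are determined by their convolution algebra. Neither this algebra nor the set of strata changes under a sufficiently general specialization to the closure of a finite field \cite[\S6.1]{BBD}. So we may assume $k=\overline{\F}_q$.

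Write $\LL_\ua=\bigoplus V_P\otimes P$. The finite-dimensional algebra $R=\Ext^*(\LL_\ua,\LL_\ua)$ has semisimple quotient $\prod\End(V_P)$. It is $\N$-graded by weight minus cohomological degree, with degree zero part $R_{pure}=H^{BM}_{pure}(Z)$. The part of positive degree is a nilpotent ideal, so $R_{pure}$ surjects onto $\prod\End(V_P)$. Let $I\subset R$ be the span of the morphisms which factor through some $\LL_\ub$, $\ub>\ua$. We claim that
\begin{equation}\label{E:tri}
R_{pure}\subset H^*(M_\ua)+I,
\end{equation}
where $H^*(M_\ua)$ comes from the diagonal. The ideal $I$ acts by zero on $V_P$ if $P$ is new. So \eqref{E:tri} shows that $\prod_{P\text{ new}}\End(V_P)$ is a quotient of $H^*(M_\ua)$. As $M_\ua$ is connected, this semisimple quotient has dimension at most one, which proves the Lemma.

To prove \eqref{E:tri}, let $Z_A\subset Z$ be a stratum other than the diagonal. For $(F_\bullet,F'_\bullet)\in Z_A$ set
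$$G_m=F_m+F'_m .$$
This flag has a type $\ub>\ua$ depending only on $A$. Let $A^-$ and $A^+$ be the relative positions of $(F_\bullet,G_\bullet)$ and $(G_\bullet,F'_\bullet)$. The subquotient $\gr_{ij}$ lies in $G_m/G_{m-1}$ for $m=\min(i,j)$. Write $Z_{\leq A}$ for the closed union of the strata $Z_{A'}$, $A'\leq A$. We make three observations.

\smallskip
a) \emph{Supports.} Let $(F_\bullet,G_\bullet,F'_\bullet)$ be any point of $W=Z_{\leq A^-}\times_{M_\ub}Z_{\leq A^+}$. Then $[F_m+G_m]\leq[G_m]$, so $F_m\subset G_m$, and likewise $F'_m\subset G_m$. For $i\geq j$ we get
$$[F_i+F'_j]\leq[F_i+G_j]\leq d_{ij}(A^-)=d_{ij}(A),$$
and symmetrically for $i\leq j$. So $W$ maps to $Z_{\leq A}$. If the image of our point lies in $Z_A$, all these inequalities are equalities. Then $G_m=F_m+F'_m$ and the point lies in $Z_{A^-}\times_{M_\ub}Z_{A^+}$. Thus the preimage of $Z_A$ in $W$ is open in this last fibre product, and its reduced scheme is $Z_A$.

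\smallskip
b) \emph{Dimensions.} Put $m=\min(i,j)$ and $m'=\min(i',j')$, and let $\chi$ denote the truth value of a condition. Then
$$\chi(i\geq i',j\geq j')=\chi(i\geq i',m\geq m')+\chi(j\geq j',m\geq m')-\chi(m\geq m').$$
Indeed, all terms vanish if $m<m'$, while if $m\geq m'$ at least one of $i\geq i'$, $j\geq j'$ holds. By Lemma~\ref{L:strata}, $\dim Z_A=\dim Z_{A^-}+\dim Z_{A^+}-\dim M_\ub$. So the intersection which defines the convolution is proper along $Z_A$.

\smallskip
c) \emph{Cohomology.} By Lemmas~\ref{L:strata} and~\ref{L:taut} and by \eqref{E:loc}, the pure cohomology of $Z_A$ is generated by the tautological classes of the $\gr_{ij}$. For $i>j$ the family $\gr_{ij}$ is pulled back from $Z_{A^-}$, and for $i<j$ from $Z_{A^+}$. The classes of $\gr_{ii}$ are obtained by additivity from these and from the classes of $F_i/F_{i-1}$. Hence the pure cohomology of $Z_A$ is spanned by products $u^-u^+$ of pure classes pulled back from $Z_{A^-}$ and $Z_{A^+}$.

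\smallskip
Extend $u^\pm$ to pure Borel--Moore classes on $Z_{\leq A^\pm}$, using \eqref{E:loc}. Their convolution is pure, and its image in $R$ lies in $I$. By a) and b), it is a class on $Z_{\leq A}$ whose restriction to $Z_A$ is a positive multiple of $u^-u^+$. By c), these restrictions span $H^{BM}_{pure}(Z_A)$. Now \eqref{E:tri} follows from \eqref{E:loc} by induction on the finite set of strata.
\end{proof}

\paragraph{\textbf{3.3. Types which are not dominant.}}

\begin{lem}\label{L:none}
If $\ua$ is not dominant, then $\LL_\ua$ has no new summand.
\end{lem}

\begin{proof}
By associativity we may assume $\ua=(\gamma,\beta)$ with $\nu=\gamma\omega-\beta\notin K^+$. Fix a bounded $U$, and let $M_\sigma$ be the stack of pairs $G\subset F$ with $F\in U$ and $[G]=\sigma$. We may assume $M_\gamma\neq\emptyset$.

Call a stack $y:Y\to U$ of finite type \emph{negligible} if every simple constituent of every perverse cohomology sheaf of $y_!\qlb$ occurs in the direct image of $\qlb$ from some $M_\sigma$, $\sigma>\gamma$. If two among a stack, a closed substack and its complement are negligible, so is the third. We must show that $M_\gamma$ is negligible.

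\smallskip
\emph{Step 1: an auxiliary class.} There are classes $\eta$ of line bundles, of arbitrarily negative degree, with $\langle\eta,\nu\rangle<0$. This is clear if $\nu$ has negative rank. Otherwise $\nu=n\delta+\sum n_{ij}[S_{ij}]$ with $\min_jn_{ij}=0$ for each $i$ and $n<0$. We then take line bundles whose simple quotient $S_{ij}$ at each $\lambda_i$ has $n_{ij}=0$. By Serre duality,
$$a:=\langle\eta,\beta\rangle>b:=-\langle\gamma,\eta\rangle .$$
The subsheaves $G\subset F\in U$ for which $[G]-\gamma$ is a torsion class form a bounded family. We choose $\eta$ so negative that, for all these $G\subset F$ and all line bundles $L$ with $\deg L\leq\deg\eta$,
\begin{equation}\label{E:van}
\Ext^1(L,F)=\Hom(G,L)=0 .
\end{equation}
We also require that no $F\in U$ has a subsheaf of degree $\geq\deg\gamma-\deg\eta$.

\smallskip
\emph{Step 2: a negligible smooth stack.} Let $Y$ be the stack of maps $u:E\to F$ such that $F\in U$, $[E]=\gamma+\eta$, $[u(E)]>\gamma$, and $\ker u$ is torsion free. The last two conditions are open. They imply that $\ker u$ is zero or a line bundle of degree $<\deg\eta$.

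The class $\sigma=[u(E)]$ takes finitely many values. The corresponding stratum of $Y$ is a vector bundle stack over $M_\sigma\times\Bun_{\gamma+\eta-\sigma}$. So $Y$ is negligible. The obstructions to extending a deformation of $E$ to one of $(F,u)$ lie in
$$\Ext^2(\mathrm{Cone}(u),F)=\Ext^1(\ker u,F)=0 .$$
So $Y\to\Coh_{\gamma+\eta}$ is smooth.

\smallskip
\emph{Step 3: the locus where $E$ has a very negative quotient.} Suppose that $E$ has a subsheaf whose class exceeds $\gamma$ by a torsion class, possibly zero. Let $G$ be its saturation, of class $\gamma+\tau$, and let $L=E/G$, a line bundle of class $\eta-\tau$. The map $u|_G$ is injective: otherwise its kernel would be a line bundle of degree $<\deg\eta$, and $u(G)$ would have degree $>\deg\gamma-\deg\eta$. Hence $\tau$ takes finitely many values, and by \eqref{E:van} the saturated subsheaf $G$ is uniquely determined by $E$.

Let $Y_\tau$ be the locus where $[G]=\gamma+\tau$. Remove from $Y$ the closed locus where $E$ has a subsheaf of class $\gamma+\tau'$ for some torsion class $\tau'>\tau$. Over the rest, the relative Quot scheme of subsheaves of $E$ of class $\gamma+\tau$ is proper, has at most one point in each fibre, and has relative tangent spaces $\Hom(G,L)=0$. It is therefore a closed substack, with support $Y_\tau$. Writing $E=F\times_{F/G}L$, we identify it with the stack of data
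$$(G\subset F)\in M_{\gamma+\tau},\qquad L\in\Bun_{\eta-\tau},\qquad s:L\to F/G,$$
where $s$ is arbitrary if $\tau>0$ and nonzero if $\tau=0$.

For $\tau>0$ this is a vector bundle over $M_{\gamma+\tau}\times\Bun_{\eta-\tau}$, by \eqref{E:van}, so it is negligible. Hence the open substack $Y'=Y\setminus\bigcup_{\tau>0}Y_\tau$ is negligible.

\smallskip
\emph{Step 4: the Euler class.} The stack $Y_0$ is closed in $Y'$. Let $J$ be the projective variety of isomorphism classes of line bundles of class $\eta$, with a Poincar\'e bundle $\mathcal{L}$. Then $Y_0$ is the projective bundle $\mathbb{P}\Hom(\mathcal{L},F/G)$ over $M_\gamma\times J$, with fibres of dimension $a-1$, and $L=\mathcal{L}\otimes\O_{\mathbb{P}}(-1)$.

The embedding $Y_0\subset Y'$ is a smooth base change of $\Fl_{(\gamma,\eta)}\to\Coh_{\gamma+\eta}$. So its normal bundle is $\Ext^1(G,L)=\Ext^1(G,\mathcal{L})\otimes\O_{\mathbb{P}}(-1)$, of rank $b$. Let $h$ be the hyperplane class. The Euler class $e$ of this bundle is $(-h)^b$ plus lower powers of $h$ with coefficients in $H^*(M_\gamma\times J)$. Since $a-1\geq b$, we can form $e\cdot h^{a-1-b}\cdot[pt_J]$, and its integral along $Y_0\to M_\gamma$ is $\pm1$.

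On the direct image of $\qlb$ from $Y_0$, multiplication by $e$ is the Gysin map followed by restriction. It thus factors through a shift of $y'_!\qlb$, where $y':Y'\to U$. Consequently the identity of the direct image of $\qlb$ from $M_\gamma$ factors through a shift of $y'_!\qlb$, and $M_\gamma$ is negligible.
\end{proof}

\paragraph{\textbf{3.4. Whittaker integrals.}}
A \emph{chain} $\theta$ of type $\ua$ consists of sheaves $A_m$ of class $\alpha_m$ and injections $\theta_m:A_{m+1}\to A_m\omega$. Chains of type $\ua$ exist if and only if $\ua$ is dominant, since one may take $A_m$ to be the direct sum of $A_{m+1}\omega^{-1}$ and another sheaf.

Let $\mathcal{N}$ be the stack of sheaves $F=F^1\supset F^2\supset\cdots\supset0$ with isomorphisms $F^m/F^{m+1}\simeq A_m$. It is of finite type. Let $r:\mathcal{N}\to\Coh_\alpha$ be the forgetful map. The classes $e_m\in\Ext^1(A_m,A_{m+1})$ of the extensions $F^m/F^{m+2}$ define, by Serre duality, a function $f=\sum_m\langle\theta_m,e_m\rangle$ on $\mathcal{N}$.

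Fix a complex $\psi$ on the affine line with $H_c^*(\psi)=0$ and with stalk $\qlb$ at $0$. One may take $Rj_*\qlb$, where $j$ is the inclusion of the complement of $1$, or in positive characteristic a nontrivial Artin--Schreier sheaf. Put
$$W_\theta(P)=H_c^*(\mathcal{N},r^*P\otimes f^*\psi).$$

\begin{lem}\label{L:whit}
Let $\theta$ be a chain of type $\ua$. Then $W_\theta(\LL_\ub)=0$ unless $\ub\leq\ua$, and $W_\theta(\LL_\ua)$ has dimension one.
\end{lem}

\begin{proof}
Up to shift, $W_\theta(\LL_\ub)$ is the cohomology with compact supports of $f^*\psi$ on the stack of points of $\mathcal{N}$ with a flag $G_\bullet$ of type $\ub$. Let $G_{j,m}\subset A_m$ be the flags induced by $G_\bullet$. We stratify by their types and map each stratum to the product of the corresponding varieties of flags in the $A_m$.

A fibre of this map is the stack of iterated extensions of the filtered sheaves $A_m$. Since $\Ext^2_{fil}=0$, it is an iterated torsor under vector bundle stacks over the vector space $\prod_m\Ext^1_{fil}(A_m,A_{m+1})$. The function $f$ comes from a linear form on this space. So the fibre contributes zero unless this form vanishes, in which case it contributes one dimension.

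The image of $\Ext^1_{fil}(A_m,A_{m+1})$ in $\Ext^1(A_m,A_{m+1})$ contains the image of $\Ext^1(A_m/G_{j-1,m},G_{j,m+1})$ for every $j$. By Serre duality, the vanishing of the form therefore implies
$$\theta_m(G_{j,m+1})\subset G_{j-1,m}\,\omega .$$
As the $\theta_m$ are injective, $G_{j,m}=0$ for $m>j$. Hence $s_j(\ub)=\sum_{m\leq j}[G_{j,m}]\leq s_j(\ua)$. If $\ub=\ua$, this forces $G_{j,m}=A_m$ for $m\leq j$, so there is only one fibre to consider. For this fibre all $\Ext^1_{fil}(A_m,A_{m+1})$ vanish, and it contributes one dimension.
\end{proof}

\section{Proof of Theorem~\ref{T:main}}

\paragraph{\textbf{4.1.}}
Let $\ua$ be dominant and let $\theta$ be a chain of type $\ua$. By Lemma~\ref{L:whit}, some simple summand $P$ of $\LL_\ua$ has $W_\theta(P)\neq0$, and $P$ occurs in $\LL_\ub$ only if $\ub\leq\ua$. In particular $P$ is new. By Lemma~\ref{L:one} it is the only new summand and has multiplicity one. We call it $P_\ua$. Since $\ua$ is the greatest type in which it occurs, the map $\ua\mapsto P_\ua$ is injective. All the $\LL_\ub$ are self-dual, so duality preserves new summands. Hence $P_\ua$ is self-dual and appears in $\LL_\ua$ without shift.

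Now let $P$ occur in $\LL_\ub$, for any type $\ub$. By \eqref{E:acc}, there is a maximal $\ua\geq\ub$ such that $P$ occurs in $\LL_\ua$. Then $P$ is new in $\LL_\ua$, so $\ua$ is dominant by Lemma~\ref{L:none}, and $P=P_\ua$. This proves surjectivity and the displayed formula. \qed

\medskip
\paragraph{\textbf{4.2. First consequences.}}
On a bounded open substack each $\LL_\ua$ has finitely many summands. Induction based on \eqref{E:acc} gives the following.

\begin{cor}\label{C:span}
On any bounded open substack, each $\bb_P$ agrees with a finite $\A$-linear combination of products $\bb_{\alpha_n}\cdots\bb_{\alpha_1}$.
\end{cor}

Suppose that $k=\C$, $N=0$ and $C$ has genus at least two. Let $\Lambda_\ua\subset T^*\Coh_\alpha$ be the set of nilpotent Higgs sheaves $(F,\theta)$ with $[\ker\theta^m]=s_m(\ua)$ for all $m$. By \cite{Bo}, the closures of the $\Lambda_\ua$, for $\ua$ dominant, are the irreducible components of the global nilpotent cone, and have dimension $\dim\Coh_\alpha$.

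\begin{cor}\label{C:ss}
In this situation, $\Lambda_\ua\subset SS(P_\ua)\subset\bigcup_{\ub\geq\ua}\Lambda_\ub$.
\end{cor}

\begin{proof}
The covectors killed by the codifferential of $p_\ua$ at a flag $F_\bullet$ are the $\theta$ with $\theta(F_m)\subset F_{m-1}\omega$ \cite{La}. These satisfy $F_m\subset\ker\theta^m$, which gives the second inclusion. Over the open subset $\Lambda_\ua$ of $\bigcup_{\ub\geq\ua}\Lambda_\ub$ there is exactly one such flag. So the intersection in the direct image formula for characteristic cycles \cite[\S9.4]{KS} is proper there, and $\Lambda_\ua\subset SS(\LL_\ua)$. By the second inclusion, $\Lambda_\ua$ does not meet $SS(P_\ub)$ for $\ub>\ua$.
\end{proof}

\section{Proof of Theorem~\ref{T:gen}}

\paragraph{\textbf{5.1. Splitting off the torsion.}}
For $P\in\PP$, let $\tau(P)$ be the class of the torsion subsheaf at the generic point of the support of $P$. Let $\PP^{vb}$ be the set of $P$ with $\tau(P)=0$, and $\PP^{tor}$ the set of $P$ of rank zero. For $C=\mathbb{P}^1$ the next lemma is in \cite[\S5.2, \S11.1]{S2}.

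\begin{lem}\label{L:res}
Let $P\in\PP^\alpha$ and $\alpha=\beta+\gamma$.

\textup{i)} The simple perverse constituents of $\gr_!p_{(\gamma,\beta)}^*P$ are of the form $P'\boxtimes P''$ with $P',P''\in\PP$.

\textup{ii)} There are $R\in\PP^{vb}$ and $T\in\PP^{\tau(P)}$ such that $R*T$ is the sum of $P$ and of shifts of sheaves $P'$ with $\tau(P')>\tau(P)$.
\end{lem}

\begin{proof}
For i) we may replace $P$ by $\LL_\ua$. Stratify by the relative position of the two flags. By Lemma~\ref{L:strata}, each stratum contributes a shift of some $\LL_{\ua'}\boxtimes\LL_{\ua''}$.

For ii) take $\gamma=\tau(P)$. The locus $S$ where the torsion subsheaf has class $\gamma$ is open in the closed locus where its class is $\geq\gamma$. Over $S$ the proper map $p_{(\gamma,\beta)}$ is a universal homeomorphism, with source $\gr^{-1}(\Coh_\gamma\times\Bun_\beta)$. There the extensions split, so $\gr$ is a gerbe under a vector group and $\gr^*$ is an equivalence. By i), $P|_S$ corresponds to some $T\boxtimes R$. Hence $(R*T)|_S=P|_S$.
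\end{proof}

\begin{lem}\label{L:hecke}
For $T\in\PP^{tor}$ and any $\gamma$, the restriction of $T*\one_\gamma$ to $\Bun$ is a sum of shifted constant sheaves.
\end{lem}

\begin{proof}
Subsheaves of bundles are bundles. By \S2.1 we may therefore assume $T=\one_\tau$, with $\tau=\delta$ or $[S_{ij}]$. A quotient of class $\tau$ of a bundle $F$ is supported at one point. The quotients supported away from the $\lambda_i$, if any, form a projective bundle over $(C\setminus\{\lambda_i\})\times\Bun$. Those supported at $\lambda_i$ depend only on $F|_{\pi^{-1}(\lambda_i)}$. The isomorphism class of this restriction is determined by $[F]$, and its automorphism group is connected. So each piece has a direct image with constant cohomology sheaves, and the claim follows by semisimplicity.
\end{proof}

\paragraph{\textbf{5.2. The proof.}}
Let $\mathfrak{W}$ be the closure of the subalgebra generated by the elements listed in i), ii) or iii). Let $r\geq1$, and assume by induction that $\mathfrak{W}$ contains all $\bb_P$ of rank $<r$. Fix $e\in\Z$. We show that each $\bb_P$ of rank $r$ agrees on $U_e$ with an element of $\mathfrak{W}$.

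It suffices to find, for each $R\in\PP^{vb}$ of rank $r$, an element $w\in\mathfrak{W}$ which agrees with $\bb_R$ on $\Bun\cap\,U_e$. Indeed, take $R,T$ as in Lemma~\ref{L:res}\,ii). The condition defining $U_e$ passes to quotients. So on $U_e$ the difference $\bb_P-w\bb_T$ is a finite combination of $\bb_{P'}$ with $\tau(P')>\tau(P)$. Only finitely many torsion classes appear on $U_e$, and we conclude by descending induction on $\tau(P)$.

By Corollary~\ref{C:span}, $\bb_R$ is on $U_e$ a combination of products $\bb_{\alpha_n}\cdots\bb_{\alpha_1}$. A product with two factors of positive rank lies in $\mathfrak{W}$. Any other product is, on $\Bun$, a multiple of the constant sheaf, by Lemma~\ref{L:hecke}. So we may assume $R=\one_\alpha$.

\smallskip
i) For $F\in\Bun_\alpha$, the sheaf $\pi^*\pi_*F$ is a subsheaf of $F$ with torsion quotient, of a fixed class $\gamma=r[\O]+n\delta$. Every bundle of class $\gamma$ is pulled back from $C$. So $\pi^*\pi_*F$ is the only subsheaf of $F$ of this class, and $\bb_\alpha=\bb_{\alpha-\gamma}\bb_\gamma$ on $\Bun_\alpha$. This proves i), and reduces ii) and iii) to the case $\alpha=\gamma$.

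\smallskip
ii) Now $\Bun_\gamma\cap\,U_e$ has finitely many points $F=\bigoplus\O(n)^{\oplus r_n}$, with connected automorphism groups. Its simple perverse sheaves are the intersection complexes of these points. The Harder--Narasimhan flag of $F$ is the only flag of its type in $F$, and is an open point of the irreducible stack of flags of that type. So the product of the $\one_{r_n[\O(n)]}$, in increasing order of $n$, is the sum of the intersection complex of $F$ and of complexes with smaller support. By induction on the support, every simple perverse sheaf on $\Bun_\gamma\cap\,U_e$, and in particular $\one_\gamma$, is the restriction of an element of $\mathfrak{W}$.

\smallskip
iii) We may assume $r\geq2$. As in \cite[\S5]{S3}, take $\eta=[\O]+n\delta$ with $n\ll0$. Over $\Bun_\gamma\cap\,U_e$, the stack $\Fl_{(\eta,\gamma-\eta)}$ is a projective bundle over $\mathrm{Pic}^n(C)\times(\Bun_\gamma\cap\,U_e)$. So $\bb_{\gamma-\eta}\bb_\eta\in\mathfrak{W}$ restricts to a nonzero multiple of $\bb_\gamma$. \qed

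\medskip
\paragraph{\textbf{5.3. A finiteness property.}}

\begin{lem}\label{L:fin}
\textup{i)} Let $P_\ub\in\PP^{vb}$ have rank $r$. Then $\ub\geq\ue$ for some sequence $\ue$ of $r$ classes of line bundles. If $\ub$ consists of $r$ classes of rank one, these are classes of line bundles.

\textup{ii)} Only finitely many $P\in\PP$ are nonzero on a given bounded open substack.
\end{lem}

\begin{proof}
By Lemmas~\ref{L:res} and~\ref{L:hecke}, each element of $\PP$ of rank one occurs in some $\one_\eta*T$, with $\eta$ the class of a line bundle and $T\in\PP^{tor}$. In a product of factors of rank at most one we may thus move the torsion to the right, one step at a time. By \S2.1, each $P\in\PP$ of rank $r$ therefore occurs in a product
\begin{equation}\label{E:lines}
\one_{\eta_r}*\cdots*\one_{\eta_1}*T
\end{equation}
with $\eta_m$ classes of line bundles, and $T$ has weight zero if $P\in\PP^{vb}$. This gives the first part of i). If $\ub$ consists of $r$ classes of rank one, the same process applied to $\LL_\ub$ produces $\ue\geq\ub$. So $\ue=\ub$ by Theorem~\ref{T:main}.

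We next find a constant $c$ such that each $R=P_\ub\in\PP^{vb}$ of rank two occurs in some $\one_{\eta'}*\one_\eta$ as in \eqref{E:lines} with $\deg\eta'\leq\deg\eta+c$. By i), $\ub=(\beta_1,\beta_2)$ with $\beta_1$ of positive rank. If $\beta_1$ has rank two, $R$ is constant by Lemma~\ref{L:hecke}. We then use a line subbundle of maximal degree in the generic bundle, and Riemann--Roch gives the bound. If $\beta_1$ has rank one, then $\deg\beta_2\leq\deg\beta_1+\deg\omega$, and moving the torsion to the right gives $\deg\eta'\leq\deg\beta_2$.

Now choose \eqref{E:lines} with $(\deg\eta_r,\ldots,\deg\eta_1)$ lexicographically minimal. This is possible because the quotients of a fixed sheaf have degree bounded below. Suppose that $\deg\eta_{m+1}>\deg\eta_m+c$. Each summand of $\one_{\eta_{m+1}}*\one_{\eta_m}$ occurs in some $\one_{\eta'}*\one_\eta*T'$ with $\deg\eta'\leq\deg\eta+c$, and hence $\deg\eta'<\deg\eta_{m+1}$. Moving $T'$ to the right contradicts minimality. So $\deg\eta_{m+1}\leq\deg\eta_m+c$ for all $m$. If $P$ is nonzero on $U_e$, then also $\deg\eta_r\geq e$. In a given weight this leaves finitely many products \eqref{E:lines}.
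\end{proof}

\section{Hall algebras}

\paragraph{\textbf{6.1. The trace map.}}
Let $k=\overline{\F}_q$, assume that $C$ and the $\lambda_i$ are defined over $\F_q$, and identify $\qlb$ with $\C$. Let $\widehat{H}_q$ be the sum over $\alpha$ of the spaces of all functions on $\Coh_\alpha(\F_q)$. Its topology is given by restriction to finite subsets, and its product is
$$(fg)(F)=\sum_{G\subset F}q^{\langle F/G,G\rangle/2}f(F/G)\,g(G).$$
The Hall algebra $H_q$ is the subalgebra of finitely supported functions. Let $1_\alpha$ and $1_\alpha^{vb}$ be the characteristic functions of $\Coh_\alpha$ and $\Bun_\alpha$. The spherical Hall algebra is generated by the $1_\tau$ with $\tau$ a torsion class and the $1_\eta^{vb}$ with $\eta$ of rank one. We have
\begin{equation}\label{E:vb}
1_\eta=\sum_\tau q^{-\langle\eta-\tau,\tau\rangle/2}\,1^{vb}_{\eta-\tau}1_\tau .
\end{equation}
So its closure $\widehat{H}_q^{sph}$ is also topologically generated by the $1_\alpha$ of rank at most one.

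Choose a half Tate twist such that $[1](\frac12)$ multiplies Frobenius traces by $q^{-1/2}$, and accompany each shift by this twist. Then $\LL_\ua$ is a pure Weil complex of weight zero, and induction corresponds to the Hall product. Each $P_\ua$ inherits a Weil structure as the unique new summand of $\LL_\ua$. Let $\tr P$ be the trace function of $P\in\PP$. By Lemma~\ref{L:fin}\,ii), every sum $\sum_{P\in\PP^\alpha}c_P\tr P$ makes sense.

\begin{theo}\label{T:hall}
Assume $C(\F_q)\neq\emptyset$. Then $(c_P)\mapsto\sum c_P\tr P$ is an isomorphism from $\C^{\PP^\alpha}$ onto $\widehat{H}^{sph}_q[\alpha]$.
\end{theo}

The hypothesis is necessary, since otherwise $\tr\one_\delta=0$.

\begin{proof}
Repeat the proofs of Corollary~\ref{C:span} and Theorem~\ref{T:gen}\,iii), replacing the graded dimension of each multiplicity space by its Frobenius trace. The only multiplicities inverted there are one-dimensional spaces and the cohomology of a projective bundle over $\mathrm{Pic}^n(C)$. Their traces are nonzero. Hence the image lies in $\widehat{H}_q^{sph}$. It contains all products of the $1_\beta$, and it is closed because a product of lines is linearly compact. This proves surjectivity.

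For a chain $\theta$ over $\F_q$, the Frobenius trace on $W_\theta(P)$ is a fixed finite linear combination of values of $\tr P$. If $\theta$ has type $\ua$, Lemma~\ref{L:whit} gives
\begin{equation}\label{E:wtri}
W_\theta(P_\ub)=0\ \text{ unless }\ub\leq\ua,\qquad\dim W_\theta(P_\ua)=1 .
\end{equation}
Since $C(\F_q)\neq\emptyset$, chains of every dominant type exist over $\F_q$. For a torsion class there are finitely many types, so \eqref{E:wtri} proves injectivity.

In general, given a relation, restrict it to the locus where the torsion has a class which is minimal among the $\tau(P)$ with $c_P\neq0$. By Lemma~\ref{L:res}\,ii) and the torsion case, it is enough to prove the following: \emph{if $\sum_{P\in\PP^{vb}}c_P\tr P$ vanishes on $\Bun_\alpha(\F_q)$, then all $c_P$ vanish.} This is clear in rank one. Let $\alpha$ have rank $r\geq2$, and argue by induction on $r$.

For a stack $Y$ of finite type over $\F_q$, let $\mathcal{K}(Y)$ be the complexified Grothendieck group of Weil complexes, modulo the relations identifying a scaling of Frobenius with multiplication by that scalar. If $Y$ is only locally of finite type, take the inverse limit over open substacks of finite type. Perverse sheaves which are geometrically simple and geometrically distinct are linearly independent in $\mathcal{K}(Y)$. So we must show that $x=\sum c_P[P]$ vanishes in $\mathcal{K}(\Bun_\alpha)$.

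\smallskip
\emph{Constant terms.} Let $\beta,\gamma$ have positive rank. By Lemma~\ref{L:res}\,i), the restriction of $\gr_!p^*_{(\gamma,\beta)}x$ to $\Bun_\gamma\times\Bun_\beta$ is a combination of classes $[R\boxtimes R']$ with $R,R'\in\PP^{vb}$. Its trace is zero. By the induction hypothesis, applied to each factor, it vanishes in $\mathcal{K}$.

\smallskip
\emph{Whittaker integrals.} Take $\psi$ to be an Artin--Schreier sheaf. Let $D$ be the set of dominant types of weight $\alpha$ consisting of $r$ classes of line bundles. Each is the type of a chain of line bundles over $\F_q$, for which $W_\theta$ only involves $\Bun_\alpha$. Let $\ua\in D$. If $P_\ub\in\PP^{vb}$ and $\ub\leq\ua$, then $\ub\in D$ by Lemma~\ref{L:fin}\,i). There are finitely many such $\ub$, because $\deg\beta_r\geq\deg\alpha_r$ and $\ub$ is dominant. So \eqref{E:wtri} shows that $c_{P_\ub}=0$ for all $\ub\in D$. By \eqref{E:wtri} again, each $P$ with $c_P\neq0$ has $W_\theta(P)=0$ for every chain $\theta$ of line bundles over $k$.

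\smallskip
\emph{Fourier inversion.} We finish with the argument of Piatetski-Shapiro and Shalika for cusp forms. For $1\leq m\leq r$, let $Y_m$ classify line bundles $A_m,\ldots,A_r$, nonzero maps $\theta_j:A_{j+1}\to A_j\omega$ for $m\leq j<r$, and a bundle $B$ of rank $m$ containing $A_m$ as a subbundle. Over $Y_m$ consider the stack of bundles $F\supset F^{m+1}\supset\cdots\supset F^{r+1}=0$ of class $\alpha$ with successive quotients $B,A_{m+1},\ldots,A_r$. Let $x_m\in\mathcal{K}(Y_m)$ be the direct image with compact supports of $x\otimes f^*\psi$, where $f=\sum_{j\geq m}\langle\theta_j,e_j\rangle$. We have just seen that $x_1=0$.

Suppose $x_m=0$ with $m<r$. Replacing $B$ by $B'=B/A_{m+1}$ exhibits $Y_{m+1}$ as a vector bundle stack with fibres $[\Ext^1(B',A_{m+1})/\Hom(B',A_{m+1})]$. The Fourier--Deligne transform of $x_{m+1}$ lives on the space of maps $\theta:A_{m+1}\to B'\omega$. Its restriction to $\theta=0$ is computed from a constant term of $x$, so it vanishes. The locus $\theta\neq0$ is stratified by the components of $Y_m$, by taking $A_m\omega$ to be the saturation of the image of $\theta$. There the transform restricts to a multiple of $x_m=0$. The Fourier transform is invertible, so $x_{m+1}=0$.

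Thus $x_r=0$. This is the pull-back of $x$ to the stack of line subbundles $A_r\subset F$. Take the class of a line subbundle of some $F\in\Bun_\alpha$ and subtract $n\delta$. Over a bounded $U\subset\Bun_\alpha$ and for $n\gg0$, the subbundles of this class form an open subset of a projective bundle over $U\times\mathrm{Pic}^0(C)$, and this subset surjects onto $U$. Pull-back to it preserves simple perverse sheaves and their distinctness. Hence $x=0$.
\end{proof}

\paragraph{\textbf{6.2. Weighted projective lines.}}

\begin{prop}\label{P:tate}
If $C=\mathbb{P}^1$, then $\bb_P\mapsto\tr P$, $v\mapsto q^{-1/2}$ defines an algebra morphism $\widehat{\UU}_\A\to\widehat{H}_q$.
\end{prop}

\begin{proof}
The derived category of $\X$ has a full exceptional sequence of line bundles \cite{GL}. So the tautological classes of a family $\mathcal{F}$ are combinations of the Chern characters of the complexes $\RHom(L,\mathcal{F})$, with $L$ in this sequence. By Lemmas~\ref{L:strata} and~\ref{L:taut}, the pure cohomology of each stratum $Z_A$ is even, and Frobenius acts on it by $q^j$ in degree $2j$. By \eqref{E:loc}, on any chart the only eigenvalue of Frobenius on the pure part of $\Ext^m(\LL_\ua,\LL_\ub)$ is $(-q^{1/2})^m$.

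Let $\ua$ be dominant, and take a chart meeting the support of $P_\ua$. The multiplicity space of $P_\ua[-m]$ in $\LL_\ub$ is a quotient of $\Ext^m(\LL_\ua,\LL_\ub)$, and is pure of weight $m$. Its eigenvalues are therefore $(-q^{1/2})^m$. So our map sends the class of $\LL_\ub$ to $\tr\LL_\ub$. It is thus multiplicative on the span of these classes, which is dense by Corollary~\ref{C:span}.
\end{proof}

\section{Canonical basis of $\U_v(\mathcal{L}\mathfrak{n})$}

\paragraph{\textbf{7.1. The morphism $\Psi$.}}
As in \cite[\S12]{S2}, let $\X$ be a weighted projective line defined over $\F_q$. Let $\Gamma$ be the star-shaped diagram with central vertex $\star$ and branches $\{(i,j)\;|\;1\leq j<p_i\}$, and let $(a_{st})$ be its Cartan matrix. Let $\U=\U_v(\mathcal{L}\mathfrak{n})$ be the $\C(v)$-algebra presented in \cite{S1} and recalled in \cite[\S1.3]{S2}. We write its generators as $E_n$ ($n\in\Z$), $H_l$ ($l\geq1$) and $E_{ij}$ ($j\in\Z/p_i$). Put
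$$\mathbf{H}=\prod_{e\geq1}H_{q^e}\Big/\bigoplus_{e\geq1}H_{q^e}.$$
This is a $\C(v)$-algebra, with $v=q^{-e/2}$ on the $e$th factor. We use only the following known facts.

\smallskip
a) (\cite{S1}, \cite[\S1]{S2}.) For each $i$, the $E_{ij}$ generate a copy $\U_i^+$ of $\U_v^+(\widehat{\mathfrak{sl}}_{p_i})$. These subalgebras commute with each other and are stable under $[H_l,\cdot\,]$. The $H_l$ commute, and $[H_l,E_n]$ is a multiple of $E_{n+l}$. There is an automorphism $\kappa$ sending $E_n$ to $E_{n+1}$ and fixing the other generators. There is a $K$-graded morphism $\Phi:\U\to\mathbf{H}$ which sends $E_n$ and $E_{ij}$ to nonzero multiples of the characteristic functions of $\O(n)$ and $S_{ij}$, and which turns $\kappa$ into the twist by $\O(1)$.

\smallskip
b) (\cite{S1}, \cite[\S12.2]{S2}.) The map $\Phi$ is injective for diagrams of finite type. Apply this to the subdiagram formed by $\star$ and the $i$th branch, whose Hall algebra embeds in that of $\X$ by pull-back. It follows that $\Phi$ is injective on the subalgebra generated by the $E_n$, the $H_l$ and $\U_i^+$.

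\smallskip
c) Let $\U^{tor}$ be generated by the $H_l$ and the $E_{ij}$. Finitely many linearly independent elements of $\U^{tor}$ have linearly independent images in $H_{q^e}$ for $e\gg0$. Indeed, by a) this algebra is spanned by products of monomials in the $H_l$ with elements of $\bigotimes\U_i^+$. These are separated by evaluation on sheaves supported at one ordinary point and at the $\lambda_i$, as in the torsion case of \cite[\S12.1]{S2}.

\smallskip
d) (\cite{DJX}.) Put $x_{\star,n}=E_n$, and let $h_{\star,l}$ be the appropriate multiple of $H_l$. For $s=(i,j)$, let $x_{s,n},h_{s,l}\in\U_i^+$ ($n\geq0$, $l\geq1$) be the Drinfeld generators, with $x_{s,0}=E_{ij}$. Their images under $\Phi$ satisfy
\begin{equation}\label{E:hx}
[h_{s,l},x_{t,n}]=\tfrac1l[la_{st}]\,x_{t,n+l},
\end{equation}
as well as Drinfeld's quadratic and Serre relations. With $a=a_{st}$, these are
\begin{equation}\label{E:dr}
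\begin{gathered}
x_{s,m+1}x_{t,n}-v^{-a}x_{t,n}x_{s,m+1}=v^{-a}x_{s,m}x_{t,n+1}-x_{t,n+1}x_{s,m},\\
\mathrm{Sym}_{m_1,\ldots,m_{1-a}}\sum_j(-1)^j\begin{bmatrix}1-a\\ j\end{bmatrix}x_{s,m_1}\cdots x_{s,m_j}x_{t,n}x_{s,m_{j+1}}\cdots x_{s,m_{1-a}}=0,
\end{gathered}
\end{equation}
the second for $s\neq t$. By a) and b), all these relations hold in $\U$ itself.

\smallskip
e) (\cite[\S1]{N}.) Let $\mathcal{F}$ be the free algebra on symbols $x_{s,n}$, $s\in\Gamma$, $n\in\Z$, and let $\mathcal{J}$ be the ideal generated by \eqref{E:dr}. Since $\Gamma$ is simply laced, the standard map from $\mathcal{F}/\mathcal{J}$ to the shuffle algebra is injective. In multidegree $\mathbf{d}\in\N^\Gamma$, this map takes values in the rational functions of variables $z_{s,1},\ldots,z_{s,d_s}$ ($s\in\Gamma$) which are symmetric for each $s$. It sends a word in the $x_{s,n}$ to the symmetrization of the corresponding monomial, multiplied by a nonzero function independent of the exponents $n$.

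\begin{theo}\label{T:loop}
For every star-shaped diagram, the morphism $\Psi:\U_v(\mathcal{L}\mathfrak{n})\to\widehat{\UU}$ characterized by $\tr\circ\Psi=\Phi$ is well defined, injective, and has dense image.
\end{theo}

Thus $\widehat{\UU}$ is a completion of $\U_v(\mathcal{L}\mathfrak{n})$, and $\{\bb_{P_\ua}\}$ is a topological basis of it, indexed by the dominant types. Its elements are fixed by Verdier duality, and its structure constants lie in $\N[v,v^{-1}]$.

\medskip
\paragraph{\textbf{7.2. Proof of Theorem~\ref{T:loop}.}}
\emph{Step 1: line bundles.} For $y$ of weight $\beta$ put
$$\ad E_{ij}(y)=E_{ij}y-v^{-([S_{ij}],\beta)}yE_{ij},$$
where $(\,,)$ is the symmetrized Euler form. These operators commute for distinct $i$. In the Hall algebra, $\ad E_{ij}$ sends the characteristic function of a line bundle $L$ to a nonzero multiple of that of the line bundle $L'\supset L$ with $L'/L=S_{ij}$, or to zero if there is no such $L'$.

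Apply $\prod_i\ad E_{i,j_i}\cdots\ad E_{i,1}$ to $E_n$, for all $n\in\Z$ and $0\leq j_i<p_i$. This gives one element $E_L\in\U$ for each line bundle $L$, and $\Phi(E_L)$ is a nonzero multiple of the characteristic function of $L$. Let $V$ be the span of the $E_L$, and $\U^>$ the subalgebra it generates.

By b), applied to the $i$th branch before the others, $V$ is stable under $\ad E_{ij}$, which acts as in the Hall algebra. So $V$ is free of finite rank over $\C(v)[z^{\pm1}]$, with $z=\kappa$. For each $i$ it is a sum of copies of the vector representation of $\U_v(\widehat{\mathfrak{sl}}_{p_i})$ with evaluation parameter proportional to $z$ (compare \cite{Lin}). Together with a), this gives $\U=\U^>\U^{tor}$.

\smallskip
\emph{Step 2: existence and density.} By Theorem~\ref{T:hall} and Proposition~\ref{P:tate}, the traces embed the algebra $\widehat{\UU}$ in $\prod_e\widehat{H}_{q^e}/\bigoplus_e\widehat{H}_{q^e}$. The image contains the $\Phi(E_{ij})$. It contains the $\Phi(E_n)$, by inverting \eqref{E:vb}. Finally, by \cite[\S12.2]{S2}, the $\Phi(H_l)$ and the $1_{l\delta}$ generate the same algebra over the $\Phi(E_{ij})$. So $\Psi$ exists.

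The image of $\Psi$ contains $\UU_\A^{tor}$ by \cite[Theorem~5.1\,i)]{S2}, which has no hypothesis on the genus. Its closure contains the $\bb_{[\O(n)]}$, by \eqref{E:vb} and Step~1. Density now follows from Theorem~\ref{T:gen}\,iii).

It remains to show that $\Phi$ is injective. In $H_{q^e}$, multiplication is injective on the tensor product of the functions on bundles with the functions on torsion sheaves. By c) and Step~1, it therefore suffices to show that a homogeneous $u\in\U^>$ with $\Phi(u)=0$ is zero.

\smallskip
\emph{Step 3: the kernel is killed by a shift.} Let $\mathcal{F}^+\subset\mathcal{F}$ be generated by the $x_{s,n}$ with $n\geq0$. Let $\mathcal{J}^+$ be its ideal generated by the relations \eqref{E:dr} with nonnegative indices. By d) we have a morphism $\rho:\mathcal{F}^+/\mathcal{J}^+\to\U$. Apply a power of $\kappa$ to $u$ and expand the commutators defining the $E_L$. This writes $u=\rho(y)$ with $y\in\mathcal{F}^+$ of some multidegree $\mathbf{d}$.

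Let $\Lambda$ be the ring of polynomials in the variables of e) which are symmetric for each $s$. It acts on $\mathcal{F}_{\mathbf{d}}$: the $l$th power sum in the variables $z_{s,\bullet}$ acts as the derivation $x_{t,n}\mapsto\delta_{st}x_{t,n+l}$. Then $\mathcal{F}^+_{\mathbf{d}}$ is a finitely generated graded $\Lambda$-module. The product $\sigma\in\Lambda$ of all the variables raises every index $n$ by one. By e), the module
$$(\mathcal{F}^+/\mathcal{J}^+)_{\mathbf{d}}[\sigma^{-1}]=(\mathcal{F}/\mathcal{J})_{\mathbf{d}}$$
is torsion free of rank one. The matrices $([la_{st}])$ are invertible over $\C(v)$, since their diagonal dominates as $v\to\infty$. By \eqref{E:hx}, each power sum thus acts as the commutator with a combination of the $h_{s,l}$. So the kernel of $\Phi\rho$ in multidegree $\mathbf{d}$ is a $\Lambda$-submodule.

We claim that the quotient $\Phi\rho(\mathcal{F}^+_{\mathbf{d}})$ is not a torsion module. Equivalently, its part of degree $\leq n$ has dimension growing like $n^{|\mathbf{d}|}$. If $\mathbf{d}$ is supported at $\star$, this holds because the products $E_{n_1}\cdots E_{n_r}$ with $n_1\leq\cdots\leq n_r$ map to multiples of distinct characteristic functions. If $\mathbf{d}$ is supported on one branch, Drinfeld's presentation of $\U_v(\widehat{\mathfrak{sl}}_{p_i})$ identifies the image with a nonzero submodule of $(\mathcal{F}/\mathcal{J})_{\mathbf{d}}$, so it holds again. In general the image contains the tensor product of the images for $\star$ and for the branches, because these consist of functions on bundles and on torsion sheaves with disjoint supports. The claim follows.

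The kernel of $\Phi\rho$ therefore has rank zero, and vanishes after inverting $\sigma$. In other words,
\begin{equation}\label{E:shift}
\sigma^ny\in\mathcal{J}^+\quad\text{for }n\gg0 .
\end{equation}

\smallskip
\emph{Step 4: removing the shift.} The algebra $\bigotimes\U_i^+$ acts on the tensor algebra $T(V)$, and on its quotient $\U^>$, through the twisted derivations $\ad E_{ij}$. Let $x_{\star,n}$ act by left multiplication by $E_n$. This makes $T(V)\to\U^>$ a morphism of $\mathcal{F}^+$-modules, with $y\cdot1=u$ in $\U^>$.

The ideal $\mathcal{J}^+$ kills $\U^>$. Indeed, the action factors through the smash product $\U^>\rtimes\bigotimes\U_i^+$. In it distinct branches commute, and the subalgebra generated by the $E_n$ and one $\U_i^+$ embeds in $\mathbf{H}$ by b) and c). So \eqref{E:dr} holds there by d).

Let $r=d_\star$ and $R=\C(v)[z_1^{\pm1},\ldots,z_r^{\pm1}]$. Let $I$ be the kernel of $V^{\otimes r}\to\U^>$, and put $y_n=(\sigma^ny)\cdot1\in V^{\otimes r}$. By \eqref{E:shift}, $y_n\in I$ for $n\gg0$, and we must show that $y_0\in I$. The subspace $I$ is an $R^{\mathfrak{S}_r}$-submodule: $(z_1\cdots z_r)^{\pm1}$ acts as $\kappa^{\pm1}$, and $\sum_jz_j^l$ acts as a commutator by Step~3.

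Call a sequence in an $R$-module \emph{reversible} if it satisfies a linear recurrence over $R$ whose first and last coefficients are units. Sums of reversible sequences are reversible. So are $R$-bilinear products, as one sees by taking the tensor product of the companion matrices. Multiplying the characteristic polynomial of a recurrence by its $\mathfrak{S}_r$-conjugates, we may take its coefficients in $R^{\mathfrak{S}_r}$. Hence if $(y_n)$ is reversible, descending induction gives $y_0\in I$.

Number the tensor factors from the right, and extend the scalars of each $V^{\otimes m}$, $m\leq r$, to $R$. It is enough to show that each sequence of operators $(x_{s,n})_{n\geq0}$ between these modules is reversible. For $s=\star$, the operator is $z_{m+1}^n$ times a fixed map $V^{\otimes m}\to V^{\otimes(m+1)}$. For $s$ on the $i$th branch, $V^{\otimes m}$ is a tensor product of sums of vector representations. So the action of $\U_i^+$ extends $R$-linearly to the whole quantum loop algebra of $\mathfrak{sl}_{p_i}$, and $x_{s,n}$ is defined for all $n\in\Z$. These operators span a finitely generated $R$-module. On it $[2]^{-1}[h_{s,1},\cdot\,]$ acts by $x_{s,n}\mapsto x_{s,n+1}$, hence surjectively, hence bijectively. This automorphism and its inverse are both integral over $R$, so it is killed by a monic polynomial with constant term $1$. Thus $(y_n)$ is reversible, $y_0\in I$, and $u=0$. \qed

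\end{document}
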